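\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\ld}{\lambda}
\newcommand{\one}{\mathbf 1}
\newenvironment{statement}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title{A difference equation for the Cauchy kernel of nonsymmetric Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Cauchy formula of Mimachi and Noumi for nonsymmetric Macdonald polynomials. The kernel satisfies a first order equation in a single $q$-Dunkl operator, and one induction then gives both the form of the expansion and its coefficients. No norm formula, evaluation formula or symmetric Macdonald polynomial is used.
\end{abstract}

\maketitle

\section*{\S0: Introduction}

The purpose of this paper is to derive the Cauchy formula for the nonsymmetric Macdonald polynomials $E_\ld(x|q,t)$ of type $A_{n-1}$ directly from their definition, which is recalled in Section 1. The formula is due to Mimachi and Noumi \cite{MN}, and its Jack case to Sahi \cite{S1}.

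Put $(u;q)_\infty=\prod_{k\ge0}(1-q^ku)$. For $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_n)$, the kernel in question is
\[
E(x;y)=\prod_{j<i}\frac{(qtx_iy_j;q)_\infty}{(qx_iy_j;q)_\infty}
\prod_{i}\frac{(qtx_iy_i;q)_\infty}{(x_iy_i;q)_\infty}
\prod_{i<j}\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty},
\tag{0.1}
\]
viewed as a power series in $x,y$ over $\mathbb Q(q,t)$. A box $s=(i,j)$ of a composition $\ld\in\N^n$, where $1\le j\le\ld_i$, has arm-length $a(s)=\ld_i-j$ and leg-length
\[
l(s)=\#\{k>i;\ j\le\ld_k\le\ld_i\}+\#\{k<i;\ j\le\ld_k+1\le\ld_i\}.
\]

\begin{statement}{Theorem A (Mimachi--Noumi)}
For every $n$,
\[
E(x;y)=\sum_{\ld\in\N^n}a_\ld\,E_\ld(x|q,t)\,E_\ld(y|q^{-1},t^{-1}),
\qquad
a_\ld=\prod_{s\in\ld}\frac{1-q^{a(s)+1}t^{l(s)+1}}{1-q^{a(s)+1}t^{l(s)}}.
\tag{0.2}
\]
\end{statement}

Our proof rests on the equation
\[
Y_n\bigl[(1-tx_ny_n)E(x;y)\bigr]=(1-x_ny_n)E(x;y),
\tag{0.3}
\]
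where $Y_n$ is the last $q$-Dunkl operator in the variables $x$. For $n=1$ it is the functional equation from which the $q$-binomial theorem is usually derived, and the same derivation turns out to work for all $n$.

The reproducing property of the kernel follows with little extra work. Let $q,t$ be complex with $0<|q|,|t|<1$, let $d\nu$ be the normalized Haar measure on the torus $\T^n=\{|y_1|=\dots=|y_n|=1\}$, and put
\[
w(y)=\prod_{i<j}\frac{(y_i/y_j;q)_\infty(qy_j/y_i;q)_\infty}{(ty_i/y_j;q)_\infty(qty_j/y_i;q)_\infty}.
\]

\begin{statement}{Theorem B (Mimachi--Noumi)}
Let $\ld\in\N^n$, and let $\ld^+$ be its decreasing rearrangement. If $|x_j|<1$ for all $j$, then
\[
\int_{\T^n}E(x;y^{-1})\,E_\ld(y|q,t)\,w(y)\,d\nu(y)=C_\ld\,E_\ld(x|q,t),
\tag{0.4}
\]
where
\[
C_\ld=\left(\frac{(qt;q)_\infty}{(q;q)_\infty}\right)^{n}
\prod_{i=1}^n\frac{(q^{\ld_i^++1}t^{n-i};q)_\infty}{(q^{\ld_i^++1}t^{n-i+1};q)_\infty}.
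\tag{0.5}
\]
\end{statement}

In \cite{MN}, Theorem A is proved in three stages. Intertwining relations for all generators of the affine Hecke algebra show that the expansion is diagonal. The action of the Hecke algebra on the $E_\ld$ reduces the coefficients to the case of partitions. That case is settled either by a multiple residue calculation and Cherednik's norm formula, or, following \cite{S1}, by the symmetric Cauchy formula and the evaluation formulas for symmetric and nonsymmetric polynomials. Marshall \cite{Mar} takes the diagonal expansion from \cite{MN} and finds the coefficients through evaluation formulas and a $q$-Selberg type constant term. Concha and Lapointe \cite{CL} recover the formula from their theory of $m$-symmetric Macdonald polynomials, including its inclusion and norm formulas. The argument below uses none of these results. Its only input is the existence of the $E_\ld$.

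The closest precedent we know for (0.3) is in Baker and Forrester \cite{BF1}. They define a different kernel as a series in the $E_\ld$ with prescribed coefficients, and deduce that it satisfies an equation involving $x_n^{-1}(1-Y_n)$. We go the opposite way, from a product to an equation to the coefficients. Building compositions by a cyclic raising operation is an idea of Knop and Sahi \cite{KS,K,S2}, and the use of stability in $n$ for the Cauchy coefficients appears in \cite{S1,Mar}.

Section 1 contains the definitions and two known lemmas, with proofs. Equation (0.3) is established in Section 2, and Theorem A in Section 3. Section 4, which is not needed for Theorem A, contains the proof of Theorem B.

\section*{\S1: Nonsymmetric Macdonald polynomials}

Let $\K=\mathbb Q(q,t)$. A bar denotes the substitution $(q,t)\mapsto(q^{-1},t^{-1})$ in the coefficients of a series or an operator. Let $s_i$ exchange $x_i$ and $x_{i+1}$, and define operators on $\K[x]$ by
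\begin{gather*}
T_i=t+\gamma_i(s_i-1),\qquad S_i=1+\gamma_i(s_i-1),\qquad
\gamma_i=\frac{tx_i-x_{i+1}}{x_i-x_{i+1}},\\
(\omega f)(x_1,\dots,x_n)=f(qx_n,x_1,\dots,x_{n-1}).
\end{gather*}
They preserve degrees, so they also act on power series. Both $T_i$ and $S_i$ commute with multiplication by anything symmetric in $x_i,x_{i+1}$. The definitions give the operator identities
\begin{gather*}
T_iS_i=t,\qquad S_ix_{i+1}=x_iT_i,\qquad T_ix_i=x_{i+1}S_i,\tag{1.1}\\
T_i\omega=\omega T_{i+1}\quad(i\le n-2),\qquad T_{n-1}\omega^2=\omega^2T_1,\tag{1.2}
\end{gather*}
and (1.2) also holds with $S$ in place of $T$. The \emph{$q$-Dunkl operators} are
\[
Y_i=T_i\cdots T_{n-1}\,\omega\,S_1\cdots S_{i-1}\qquad(i=1,\dots,n).
\]
They are $t^{(n-1)/2}$ times the operators of the same name in \cite{MN}.

For compositions of the same size, write $\mu\prec\ld$ if $\mu^+<\ld^+$, or if $\mu^+=\ld^+$ and $\mu<\ld$, where $<$ is the dominance order. The \emph{nonsymmetric Macdonald polynomial} $E_\ld(x)=E_\ld(x|q,t)$ \cite{Ma,C} is the unique polynomial in $x^\ld+\sum_{\mu\prec\ld}\K x^\mu$ with $Y_iE_\ld=z_i(\ld)E_\ld$ for all $i$, where
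\[
z_i(\ld)=q^{\ld_i}t^{r_i(\ld)},\qquad
r_i(\ld)=\#\{k<i;\ \ld_k<\ld_i\}+\#\{k>i;\ \ld_k\le\ld_i\}.
\]
The $E_\ld$ form a homogeneous basis of $\K[x]$, and the vectors $z(\ld)=(z_i(\ld))_i$ are distinct. Hence a joint eigenfunction with eigenvalues $z(\ld)$ equals $E_\ld$ times its own coefficient of $x^\ld$.

We use two operations on compositions,
\[
\phi\ld=(\ld_2,\dots,\ld_n,\ld_1+1),\qquad \ld'=(\ld_1,\dots,\ld_{n-1}),
\]
and we also write $x'=(x_1,\dots,x_{n-1})$. The map $\phi$ is a bijection from $\N^n$ onto the set of compositions with positive last part. From the definition of $r_i$,
\[
z(\phi\ld)=\bigl(z_2(\ld),\dots,z_n(\ld),qz_1(\ld)\bigr).
\tag{1.3}
\]
For $n=0$ we let $E_\ld$, $a_\ld$ and $E(x;y)$ be $1$. The next two lemmas are well known; see \cite{K,S2,BF2,Mar} for the first and \cite{S1} for the second.

\begin{statement}{Lemma 1.1}
\textup{(1)} $x_n\omega E_\ld=q^{\ld_1}E_{\phi\ld}$.

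\textup{(2)} $E_\ld(x',0)$ equals $E_{\ld'}(x')$ if $\ld_n=0$, and vanishes if $\ld_n>0$.
\end{statement}

\begin{proof}
(1) By (1.1) and (1.2),
\[
Y_nx_n\omega=\omega x_1T_1\cdots T_{n-1}\omega=q\,x_n\omega Y_1,
\]
and for $i<n$,
\[
Y_ix_n\omega=T_i\cdots T_{n-1}x_{n-1}\omega^2S_2\cdots S_i
=x_nT_i\cdots T_{n-2}\,\omega^2S_1\cdots S_i=x_n\omega Y_{i+1}.
\]
So $x_n\omega E_\ld$ has eigenvalues $z(\phi\ld)$, by (1.3). Its coefficient of $x^{\phi\ld}$ is $q^{\ld_1}$.

(2) If $\ld_n>0$, then $x_n$ divides $E_\ld$ by (1). Suppose $\ld_n=0$. Let $\pi$ be the substitution $x_n=0$, and mark operators in $n-1$ variables with a prime. Since $\gamma_{n-1}=t$ at $x_n=0$, we have $\pi T_{n-1}\omega=t\pi s_{n-1}\omega=t\omega'\pi$. Hence $\pi Y_i=tY_i'\pi$ for $i<n$. As $z_i(\ld)=tz_i(\ld')$, the polynomial $\pi E_\ld$ has eigenvalues $z(\ld')$. Its coefficient of $(x')^{\ld'}$ is $1$.
\end{proof}

\begin{statement}{Lemma 1.2}
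We have $a_{\phi\ld}=\dfrac{1-qtz_1(\ld)}{1-qz_1(\ld)}\,a_\ld$. If $\ld_n=0$, then $a_\ld=a_{\ld'}$.
\end{statement}

\begin{proof}
Map the boxes of $\ld$ to boxes of $\phi\ld$ by $(i,j)\mapsto(i-1,j)$ for $i>1$, and $(1,j)\mapsto(n,j+1)$. This preserves arm-lengths. It also preserves leg-lengths, because only the position of the first row relative to the others changes. For $i>1$, that row counts towards the leg of $(i,j)$, both before and after the move, exactly when $j\le\ld_1+1\le\ld_i$. Row $k>1$ counts towards the leg of $(1,j)$, both before and after, exactly when $j\le\ld_k\le\ld_1$. The one remaining box $(n,1)$ of $\phi\ld$ has arm-length $\ld_1$ and leg-length $r_1(\ld)$, which gives the stated factor. Finally, an empty last row counts towards no leg.
\end{proof}

\section*{\S2: A difference equation for the kernel}

Put $g(u)=(tu;q)_\infty/(u;q)_\infty$ and $h(u)=(qtu;q)_\infty/(u;q)_\infty$. Then
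\begin{gather*}
E(x;y)=\prod_{j<i}g(qx_iy_j)\prod_ih(x_iy_i)\prod_{i<j}g(x_iy_j),\tag{2.1}\\
g(u)=(1-tu)h(u),\qquad g(qu)=(1-u)h(u).\tag{2.2}
\end{gather*}

\begin{statement}{Proposition 2.1}
With $Y_n$ acting on the variables $x$, the kernel $E=E(x;y)$ satisfies \textup{(0.3)}. Equivalently,
\[
(1-Y_n)E=(1-tY_n)(x_ny_nE).
\tag{2.3}
\]
\end{statement}

\begin{proof}
We have $E=F_1(x_1)\cdots F_n(x_n)$, where
\[
F_i(u)=h(uy_i)\prod_{j<i}g(quy_j)\prod_{j>i}g(uy_j).
\]
For $0\le k\le n$ put $H_k(u)=\prod_{j\le k}g(quy_j)\prod_{j>k}g(uy_j)$. By (2.2),
\[
H_{i-1}(u)=(1-tuy_i)F_i(u),\qquad H_i(u)=(1-uy_i)F_i(u),\qquad H_0(qu)=H_n(u).
\]
The product $F_i(x_i)F_i(x_{i+1})$ is symmetric in $x_i,x_{i+1}$, and $S_i$ sends $1-x_{i+1}y_i$ to $1-tx_iy_i$. Therefore
\[
S_i\bigl[F_i(x_i)H_i(x_{i+1})\bigr]=H_{i-1}(x_i)F_i(x_{i+1}).
\tag{2.4}
\]
Now apply $Y_n=\omega S_1\cdots S_{n-1}$ to
\[
(1-tx_ny_n)E=F_1(x_1)\cdots F_{n-1}(x_{n-1})H_{n-1}(x_n).
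\]
By (2.4), each of $S_{n-1},\dots,S_1$ in turn moves the factor $H$ one place to the left and lowers its index by one. This leaves $H_0(x_1)F_1(x_2)\cdots F_{n-1}(x_n)$, which $\omega$ sends to
\[
F_1(x_1)\cdots F_{n-1}(x_{n-1})H_n(x_n)=(1-x_ny_n)E.\qedhere
\]
\end{proof}

We also need three properties that can be read off from the product. The first was observed in \cite{MN}.

\begin{statement}{Lemma 2.2}
\textup{(1)} $\omega_x\bar\omega_yE(x;y)=E(x;y)$.

\textup{(2)} $\overline{E(y;x)}=E(x;t^{-1}y)$.

\textup{(3)} $E(x',0;y',0)=E(x';y')$.
\end{statement}

\begin{proof}
(1) The operator substitutes $(qx_n,x_1,\dots,x_{n-1})$ for $x$ and $(q^{-1}y_n,y_1,\dots,y_{n-1})$ for $y$. This takes the $(i,j)$ factor of (2.1) to the $(i-1,j-1)$ factor, with indices read modulo $n$.

(2) The expansion
\[
\frac{(bu;q)_\infty}{(u;q)_\infty}=\exp\sum_{r\ge1}\frac{1-b^r}{1-q^r}\,\frac{u^r}{r}
\]
gives $\bar g(u)=g(qu/t)$ and $\bar h(u)=h(u/t)$. So the $(i,j)$ factor of $\overline{E(y;x)}$ is the $(j,i)$ factor of $E(x;t^{-1}y)$.

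(3) This follows from $g(0)=h(0)=1$.
\end{proof}

\section*{\S3: Proof of Theorem A}

Each term of $E(x;y)$ has the same degree in $x$ as in $y$. So there is a unique expansion
\[
E(x;y)=\sum_{|\ld|=|\mu|}c_{\ld\mu}\,E_\ld(x)\bar E_\mu(y),\qquad c_{\ld\mu}\in\K.
\tag{3.1}
\]
Apply $(x_n\omega_x)(y_n\bar\omega_y)$ to both sides. Lemmas 2.2(1) and 1.1(1) give
\[
x_ny_nE(x;y)=\sum_{|\alpha|=|\beta|}q^{\alpha_1-\beta_1}c_{\alpha\beta}\,E_{\phi\alpha}(x)\bar E_{\phi\beta}(y).
\tag{3.2}
\]
We prove that $c_{\ld\mu}=\delta_{\ld\mu}a_\ld$ by induction on $n+|\ld|$. The case $n=0$ is trivial.

\emph{Case 1: $\ld_n>0$.} Write $\ld=\phi\alpha$, so that $z_n(\ld)=qz_1(\alpha)\ne1$. Insert (3.1) and (3.2) into (2.3), and compare the coefficients of $E_\ld(x)\bar E_\mu(y)$:
\[
\bigl(1-qz_1(\alpha)\bigr)c_{\ld\mu}=
\begin{cases}
\bigl(1-qtz_1(\alpha)\bigr)\,q^{\alpha_1-\beta_1}c_{\alpha\beta}&\text{if }\mu=\phi\beta,\\
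0&\text{if }\mu_n=0.
\end{cases}
\tag{3.3}
\]
By induction $c_{\alpha\beta}=\delta_{\alpha\beta}a_\alpha$. Hence $c_{\ld\mu}=\delta_{\ld\mu}a_\ld$ by Lemma 1.2.

\emph{Case 2: $\ld_n=0<\mu_n$.} Lemma 2.2(2) says that $\bar c_{\mu\ld}=t^{-|\mu|}c_{\ld\mu}$. The second line of (3.3), with $\ld$ and $\mu$ exchanged, gives $c_{\mu\ld}=0$. So $c_{\ld\mu}=0$.

\emph{Case 3: $\ld_n=\mu_n=0$.} Set $x_n=y_n=0$ in (3.1). By Lemmas 2.2(3) and 1.1(2), $c_{\ld\mu}$ is the coefficient $c_{\ld'\mu'}$ for $n-1$ variables. By induction and Lemma 1.2, this is $\delta_{\ld'\mu'}a_{\ld'}=\delta_{\ld\mu}a_\ld$.

Theorem A is proved. \qed

\section*{\S4: Proof of Theorem B}

Write $(If)(x)=\int_{\T^n}E(x;y^{-1})f(y)w(y)\,d\nu(y)$ and $\one=(1,\dots,1)$. Theorem A and orthogonality show that $E_\ld$ is an eigenfunction of $I$. As in \cite{MN}, we find the eigenvalue from a limit, but we let the degree grow and keep $x$ fixed.

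\begin{statement}{Lemma 4.1}
Let $\rho=\max(|q|,|t|)$, and suppose that $\rho<|x_1|<\dots<|x_n|<1$. Then for every polynomial $f$,
\[
\lim_{m\to\infty}x^{-m\one}\,I(y^{m\one}f)(x)=\left(\frac{(qt;q)_\infty}{(q;q)_\infty}\right)^nf(x).
\]
\end{statement}

\begin{proof}
Choose $R>1$ with $\rho R<|x_1|$. Let $D$ be the product of the annuli $\rho R<|y_1|<R$ and $|x_{j-1}|<|y_j|<R$ for $j\ge2$. It contains both $\T^n$ and the point $x$. Consider
\[
G(y)=E(x;y^{-1})\,f(y)\,w(y)\prod_{j=1}^n(1-x_j/y_j).
\]
Its denominators are the products $(u;q)_\infty$ with $u=qx_i/y_j$ for $i\ge j$, and with $u=x_i/y_j$, $ty_i/y_j$, $qty_j/y_i$ for $i<j$. All these satisfy $|u|<1$ on $D$. Hence $G$ has an absolutely convergent Laurent expansion $\sum_{\kappa\in\mathbb Z^n}G_\kappa y^\kappa$ on $D$. Expanding the geometric series on $\T^n$, we get
\[
x^{-m\one}I(y^{m\one}f)(x)
=\int_{\T^n}G(y)\prod_{j=1}^n\frac{(y_j/x_j)^m}{1-x_j/y_j}\,d\nu(y)
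=\sum_{\kappa_1,\dots,\kappa_n\ge-m}G_\kappa x^\kappa,
\]
which tends to $G(x)$. At $y=x$, the factors of $E(x;y^{-1})$ with $i\ne j$ cancel $w(x)$. Each diagonal factor, multiplied by $1-x_j/y_j$, becomes $(qt;q)_\infty/(q;q)_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The statement presupposes the known fact that the coefficients of $E_\ld$ have no poles for $0<|q|,|t|<1$ \cite{K,S2}. Both sides of (0.4) are then continuous in $(q,t)$, so we may take $q,t$ algebraically independent over $\mathbb Q$.

We first recall why the $E_\ld$ are orthogonal \cite{Ma,C}. Let all operators act on the variables $y$, and let $\iota$ invert $q$, $t$ and every $y_j$. Put
\[
(f_1,f_2)=\int_{\T^n}f_1\,(\iota f_2)\,w\,d\nu.
\]
Since $\gamma_iw$ is $s_i$-invariant, $T_i$ and $S_i$ are self-adjoint for the bilinear form $\int f_1f_2w\,d\nu$. Since $\iota\gamma_i=\gamma_i/t$, we have $\iota T_i\iota=T_i^{-1}$ and $\iota S_i\iota=S_i^{-1}$. So $T_i$ and $S_i$ preserve $(\ ,\ )$. The same is true of $\omega$, because it commutes with $\iota$ and fixes $w$, and because the circle $|y_1|=1$ can be shrunk to $|y_1|=|q|$ without meeting a pole of $w$. Thus every $Y_i$ preserves $(\ ,\ )$, and $(E_\ld,E_\mu)=0$ for $\ld\ne\mu$.

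For $|x_j|<1$, the expansion of $E(x;y^{-1})$ by degree in $x$ converges uniformly on $\T^n$. Theorem A therefore gives
\[
IE_\ld=\widetilde C_\ld E_\ld,\qquad \widetilde C_\ld=a_\ld\,(E_\ld,E_\ld).
\]
On polynomials of degree $d$, the operator $(x_n\omega)^n$ is multiplication by $q^dx^\one$. So Lemma 1.1(1) gives $E_{\ld+m\one}=x^{m\one}E_\ld$, and this has the same norm as $E_\ld$. Applying Lemma 1.2 and (1.3) $mn$ times, we obtain
\[
\widetilde C_{\ld+m\one}=\widetilde C_\ld\prod_{i=1}^n\prod_{k=1}^{m}\frac{1-q^ktz_i(\ld)}{1-q^kz_i(\ld)}.
\]
Take $f=E_\ld$ in Lemma 4.1, at a point $x$ where $E_\ld(x)\ne0$. It shows that $\widetilde C_{\ld+m\one}$ tends to $(qt;q)_\infty^n/(q;q)_\infty^n$. Hence
\[
\widetilde C_\ld=\left(\frac{(qt;q)_\infty}{(q;q)_\infty}\right)^n
\prod_{i=1}^n\frac{(qz_i(\ld);q)_\infty}{(qtz_i(\ld);q)_\infty}.
\]
The $z_i(\ld)$ are a permutation of the $q^{\ld_i^+}t^{n-i}$, so $\widetilde C_\ld=C_\ld$.
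\end{proof}

\noindent\emph{Remark 4.2.} The proof also yields the norm formula $(E_\ld,E_\ld)=C_\ld/a_\ld$ of Macdonald and Cherednik for every composition $\ld$, including the value of the constant term $\int w\,d\nu$ when $\ld=0$.

\begin{thebibliography}{BF2}

\bibitem[BF1]{BF1} T. H. Baker and P. J. Forrester, \emph{A $q$-analogue of the type $A$ Dunkl operator and integral kernel}, Internat. Math. Res. Notices (1997), 667--686; arXiv:q-alg/9701039.

\bibitem[BF2]{BF2} T. H. Baker and P. J. Forrester, \emph{Isomorphisms of type $A$ affine Hecke algebras and multivariable orthogonal polynomials}, arXiv:q-alg/9710036.

\bibitem[C]{C} I. Cherednik, \emph{Nonsymmetric Macdonald polynomials}, Internat. Math. Res. Notices (1995), 483--515.

\bibitem[CL]{CL} M. Concha and L. Lapointe, \emph{The $m$-symmetric Macdonald polynomials}, arXiv:2311.12625.

\bibitem[K]{K} F. Knop, \emph{Integrality of two variable Kostka functions}, J. Reine Angew. Math. \textbf{482} (1997), 177--189.

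\bibitem[KS]{KS} F. Knop and S. Sahi, \emph{A recursion and a combinatorial formula for Jack polynomials}, Invent. Math. \textbf{128} (1997), 9--22.

\bibitem[Ma]{Ma} I. G. Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, S\'eminaire Bourbaki, exp.~797, Ast\'erisque \textbf{237} (1996), 189--207.

\bibitem[Mar]{Mar} D. Marshall, \emph{Symmetric and nonsymmetric Macdonald polynomials}, Ann. Comb. \textbf{3} (1999), 385--415; arXiv:math/9812080.

\bibitem[MN]{MN} K. Mimachi and M. Noumi, \emph{A reproducing kernel for nonsymmetric Macdonald polynomials}, Duke Math. J. \textbf{91} (1998), 621--634; arXiv:q-alg/9610014.

\bibitem[S1]{S1} S. Sahi, \emph{A new scalar product for nonsymmetric Jack polynomials}, Internat. Math. Res. Notices (1996), 997--1004.

\bibitem[S2]{S2} S. Sahi, \emph{Interpolation, integrality, and a generalization of Macdonald's polynomials}, Internat. Math. Res. Notices (1996), 457--471.

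\end{thebibliography}

\end{document}
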